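\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Infinite accumulation points via polytopes]{Infinite accumulation points of log canonical volumes via polytopes}
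\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shao's theorem that log canonical volumes have an infinite accumulation point in each dimension $d\geq 2$. By cutting a simplex and taking double covers of toric varieties, we show that $2/(d+1)!$ is such a point, already for klt varieties with ample canonical divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\bC$, and the terminology for singularities of pairs is that of \cite{KM98}.

For $\cC\subseteq[0,1]$, let $\Vol(d,\cC)$ be the set of numbers $\vol(X,K_X+B)$, where $(X,B)$ is a projective log canonical pair of dimension $d$, the divisor $K_X+B$ is big, and the nonzero coefficients of $B$ lie in $\cC$. As in \cite{Shao}, the boundary $B=0$ is allowed for every $\cC$.

The descending chain condition (DCC) passes from $\cC$ to $\Vol(d,\cC)$ \cite{Ale94,HMX14}, but volumes can still accumulate from below. Alexeev and W.~Liu \cite{AL19} characterized the limits for surfaces. Filipazzi \cite{Fil} showed that no accumulation occurs among $\epsilon$-log canonical pairs when $\epsilon>0$ is fixed and $\cC$ is finite. Our subject is repeated accumulation.

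\begin{definition}[{\cite[Section 6]{AL19}, \cite[Definition 1.1]{Shao}}]
The derived sets of $\cA\subseteq\bR$ are given by $\cA^{(0)}=\cA$ and
\[
\cA^{(k)}=\{\text{accumulation points of }\cA^{(k-1)}\},\qquad k\geq1.
\]
The elements of $\cA^{(\infty)}=\bigcap_{k\geq1}\cA^{(k)}$ are the \emph{infinite accumulation points} of $\cA$. If no $\cA^{(k)}$ is empty, $\cA$ has \emph{infinite accumulation complexity}.
\end{definition}

The purpose of this paper is to give a short proof of the following theorem. Its first assertion is due to Shao \cite[Theorem 1.2]{Shao}; the second is what our argument yields.

\begin{theorem}\label{main}
Let $d\geq2$ and let $\cC\subseteq[0,1]$ be a DCC set. Then $\Vol(d,\cC)$ has an infinite accumulation point. More precisely, $2/(d+1)!$ is an infinite accumulation point of the subset
\[
\{K_X^d\mid X\text{ is a projective klt variety of dimension }d,\ K_X\text{ is ample}\}.
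\]
\end{theorem}

We thus recover, with an explicit constant, Shao's negative answer \cite[Corollary 1.3]{Shao} to the question in \cite[Remark 6.4]{AL19}.

\begin{corollary}\label{bounded}
For $d$ and $\cC$ as above, $\Vol(d,\cC)\cap\bigl(0,2/(d+1)!\bigr]$ has infinite accumulation complexity.
\end{corollary}

In \cite{Shao}, the existence statement is derived from the criterion below. We do not need the criterion for Theorem~\ref{main}, but our induction also gives a short proof of it, which we include separately.

\begin{theorem}[{\cite[Theorem 1.4]{Shao}}]\label{geometric}
Let $(X,B)$ be a projective log canonical surface pair such that $X$ is $\bQ$-factorial and $K_X+B$ is ample, and let $\cC_B$ be the set of coefficients of $B$. If a component $B_0$ of $B^{=1}$ passes through a zero-dimensional non-klt centre $x$, then $(K_X+B)^2\in\Vol(2,\cC_B)^{(\infty)}$.
\end{theorem}

Shao extracts a chain of toric curves from a surface, finds inequalities on their weights that ensure nefness, and takes iterated limits in the resulting formula for the volume. The boundary is then removed by means of \cite[Theorem 1.1]{AL19}, and higher dimensions are reached by taking products. J.~Liu and Shao \cite{LS26} later used the same construction and the same theorem of \cite{AL19} to show that $\frac1{42}\in\Vol(2,\{0\})^{(\infty)}$. Our proof of Theorem~\ref{main} produces varieties without boundary directly, in all dimensions at once. It uses no nefness estimates, no minimal model program, and no earlier result on sets of volumes.

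\medskip
\noindent\textbf{Structure of the proof.}
Let $Q$ be a polytope in the interior of the standard simplex $\Delta$. Suppose that each facet of $Q$ is obtained by moving a supporting hyperplane of $\Delta$ inwards by one lattice step. Then a double cover of the toric variety of $Q$ is klt, and its canonical divisor is ample with volume $2\cdot d!$ times the Euclidean volume of $Q$ (Proposition~\ref{realize}). It remains to make Euclidean volumes accumulate. We do so by cutting thin slices off a fixed simplex (Proposition~\ref{cut}).

Two ideas are borrowed. The use of weights $(p,q)$, with $p$ dropping by one at each stage and $q\to\infty$, comes from \cite{Shao}; a single limit of this kind appears in \cite[Theorem 3.3]{AL19}. Moving supporting hyperplanes by one lattice step is how one defines the \emph{Fine interior}, which describes the canonical divisor of a toric hypersurface in work of Fine, Reid, Ishii and Batyrev \cite{Rei87,Ish99,Bat}. Proposition~\ref{realize} is a variant of that description in which only some of the hyperplanes are moved.

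\section{Toric construction}

\subsection{Preliminaries}

We use the lattice $\bZ^d\subset\bR^d$ with its standard basis $e_1,\dots,e_d$, and put $\Delta=\mathrm{Conv}(0,e_1,\dots,e_d)$. For a polytope $Q\subset\bR^d$ of Euclidean volume $|Q|$, write
\[
h_Q(u)=\min_{x\in Q}\langle x,u\rangle,\qquad v(Q)=2\cdot d!\cdot|Q|.
\]
On a toric variety, $D_u$ denotes the invariant prime divisor attached to a primitive ray generator $u$. We need three textbook facts; see \cite[\S\S6.1, 6.2, 8.2, 11.1, 13.4]{CLS11}.

\begin{itemize}
\item[(T1)] A $d$-dimensional rational polytope $Q$ defines a normal projective toric variety $Y_Q$, whose ray generators are the primitive inner normals of the facets of $Q$. The $\bQ$-divisor $A_Q=-\sum_u h_Q(u)D_u$ is $\bQ$-Cartier and ample, and $A_Q^d=d!\,|Q|$. For $Q=\Delta$ one gets $\bP^d$ and its hyperplane at infinity.
\item[(T2)] Any two varieties $Y_Q$, $Y_{Q'}$ receive toric birational morphisms from a common smooth projective toric variety $W$. The pullback of $A_Q$ to $W$ is $-\sum_u h_Q(u)D_u$, where $u$ now runs over the ray generators of $W$.
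\item[(T3)] On such a $W$, the divisor $\sum_uD_u$ has simple normal crossings, and $K_W=-\sum_uD_u$.
\end{itemize}

\subsection{Construction of varieties with prescribed volume}

\begin{definition}
A \emph{unit cut} is an inequality $\langle x,u\rangle\geq h_\Delta(u)+1$ with $u\in\bZ^d$ primitive. Equivalently, it has the form $\ell\geq0$, where $\ell$ is an affine function with primitive integral linear part and $\min_\Delta\ell=-1$.
\end{definition}

\begin{proposition}\label{realize}
Let $Q$ be a $d$-dimensional polytope in the interior of $\Delta$, each of whose facets is defined by a unit cut. Then there is a projective klt variety $X$ of dimension $d$ such that $K_X$ is ample and $K_X^d=v(Q)$.
\end{proposition}

\begin{proof}
Put $Y=Y_Q$, and take $f\colon W\to\bP^d$ and $g\colon W\to Y$ as in (T2). With $H=f^*A_\Delta$, we have
\[
H-g^*A_Q=\sum_u a_uD_u,\qquad a_u=h_Q(u)-h_\Delta(u).
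\]
Every $a_u$ is positive, because $Q$ lies in the interior of $\Delta$. If $D_u$ is not $g$-exceptional, then $u$ is the inner normal of a facet of $Q$, so $a_u=1$.

Let $\varphi$ be a general polynomial of degree two on $\bC^d\subset\bP^d$, and let $C_W=\divi(\varphi)+2H$ be the pullback to $W$ of the quadric it defines. By Bertini's theorem, $C_W+\sum_uD_u$ is reduced with simple normal crossings. By (T3),
\begin{equation}\label{crepant}
K_W+\sum_u(1-a_u)D_u+\tfrac12C_W=g^*A_Q+\tfrac12\divi(\varphi).
\end{equation}
Set $C=g_*C_W$. Pushing \eqref{crepant} forward gives $K_Y+\frac12C=A_Q+\frac12\divi(\varphi)$. Thus $K_Y+\frac12C$ is $\bQ$-Cartier and ample, and its pullback to $W$ is \eqref{crepant}. The coefficients $1-a_u$ and $\frac12$ are less than $1$, so $(Y,\frac12C)$ is klt.

Let $\pi\colon X\to Y$ be the normalization of $Y$ in the field $\bC(Y)(\sqrt\varphi)$. On $Y$ we have $\divi(\varphi)=C-2g_*H$, where $C$ is reduced and nonzero and $g_*H$ is integral. Hence $\pi$ has degree two and branch divisor $C$, and the Hurwitz formula reads
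\[
K_X=\pi^*\bigl(K_Y+\tfrac12C\bigr).
\]
Being klt is preserved under such finite crepant covers \cite[Proposition 5.20]{KM98}. So $X$ is klt, $K_X$ is ample, and $K_X^d=2A_Q^d=v(Q)$.
\end{proof}

\section{Proof of the main results}

Fix $d\geq2$. Let $x_1,\dots,x_d$ be the coordinates on $\bR^d$ and put $x_0=1-x_1-\dots-x_d$, so that $\Delta=\{x_0,\dots,x_d\geq0\}$. Consider the simplex
\[
P=\{x_0\geq x_1\geq\dots\geq x_d\geq0\}\subset\Delta.
\]
Its images under the permutations of $x_0,\dots,x_d$ have equal volume and tile $\Delta$. Therefore $v(P)=2/(d+1)!$.

Each inequality $x_i-x_{i+1}\geq0$ is a unit cut. Indeed, $x_i-x_{i+1}$ has minimum $-1$ on $\Delta$, and its linear part is integral with one coefficient equal to $-1$ (for $i=0$, that of $x_2$). Call a polytope \emph{admissible} if it is $d$-dimensional and is obtained from $P$ by imposing finitely many further unit cuts. Such a polytope is defined by unit cuts together with the single inequality $x_d\geq0$.

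Let $\cV$ be the set of volumes $K_X^d\leq v(P)$ of projective klt varieties $X$ of dimension $d$ with $K_X$ ample.

\begin{proposition}\label{cut}
Let $k\geq1$ be an integer, and let $Q$ be an admissible polytope containing $te_1$ for all $\frac1{k+1}\leq t\leq\frac12$. Then $v(Q)\in\cV^{(k)}$.
\end{proposition}

\subsection{Proof of Proposition \ref{cut}}

We use induction on $k$. For a positive integer $q$ coprime to $k$, the inequality $kx_1+qx_d\geq1$ is a unit cut. Put
\[
Q_q=Q\cap\{kx_1+qx_d\geq1\}.
\]
The removed part $Q\setminus Q_q$ is open in $Q$ and contains $\frac1{k+1}e_1$, so its volume is positive. It lies in $\Delta\cap\{x_d<1/q\}$, so its volume is at most $1/q$. Hence
\[
v(Q_q)<v(Q)\qquad\text{and}\qquad\lim_{q\to\infty}v(Q_q)=v(Q).
\]
In particular, $Q_q$ is admissible for large $q$, and it suffices to show that $v(Q_q)\in\cV^{(k-1)}$ for these $q$.

If $k\geq2$, then $Q_q$ contains $te_1$ for $\frac1k\leq t\leq\frac12$, and the induction hypothesis applies.

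Suppose that $k=1$. Since $x_1\leq\frac12$ on $P$, we have $x_0\geq\dots\geq x_d\geq\frac1{2q}$ on $Q_q$. So $Q_q$ lies in the interior of $\Delta$, and $x_d\geq0$ defines none of its facets. All its facets are therefore defined by unit cuts, and Proposition~\ref{realize} gives $v(Q_q)\in\cV$. \qed

\medskip
The picture shows three successive cuts of the triangle $P$ when $d=2$.

\begin{center}
\begin{tikzpicture}[scale=6]
\begin{scope}
\draw[dashed] (0,0)--(0.5,0)--(0.3333,0.3333)--cycle;
\filldraw[fill=blue!15,thick] (0.3333,0)--(0.5,0)--(0.3333,0.3333)--(0.2,0.2)--cycle;
\node at (0.25,-0.06) {\small $3x_1+2x_2\geq1$};
\end{scope}
\begin{scope}[shift={(0.68,0)}]
\draw[dashed] (0,0)--(0.5,0)--(0.3333,0.3333)--cycle;
\filldraw[fill=blue!15,thick] (0.2727,0.0909)--(0.5,0)--(0.3333,0.3333)--(0.2,0.2)--cycle;
\node at (0.25,-0.06) {\small $2x_1+5x_2\geq1$};
\end{scope}
\begin{scope}[shift={(1.36,0)}]
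\draw[dashed] (0,0)--(0.5,0)--(0.3333,0.3333)--cycle;
\filldraw[fill=blue!15,thick] (0.2727,0.0909)--(0.3913,0.0435)--(0.4815,0.0370)--(0.3333,0.3333)--(0.2,0.2)--cycle;
\node at (0.25,-0.06) {\small $x_1+14x_2\geq1$};
\end{scope}
\end{tikzpicture}
\end{center}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{bounded}}

The simplex $P$ is admissible and contains $te_1$ for $0\leq t\leq\frac12$. By Proposition~\ref{cut}, $2/(d+1)!=v(P)\in\cV^{(k)}$ for every $k\geq1$. Since $\cV\subseteq\Vol(d,\cC)\cap\bigl(0,2/(d+1)!\bigr]$, both statements follow. \qed

\subsection{Proof of Theorem \ref{geometric}}

We repeat the induction with vanishing conditions on sections in place of cuts. In this subsection only, we use the following general results.

\begin{itemize}
\item[(a)] If $\mu\colon Y\to X$ is a log resolution of a log canonical pair $(X,B)$ and $K_Y+B_Y=\mu^*(K_X+B)$, then $B_Y^{=1}$ meets each fibre of $\mu$ in a connected set. This is the connectedness theorem \cite[Theorem 5.48]{KM98}, which holds equally for real coefficients.
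\item[(b)] If $(U,B)$ is log canonical and $U$ is klt, then any finite set of exceptional divisors of log discrepancy $0$ for $(U,B)$ is the set of exceptional divisors of a projective birational morphism $Z\to U$ with $Z$ $\bQ$-factorial \cite[Corollary 1.4.3]{BCHM}.
\item[(c)] Let $M$ be a big $\bR$-divisor on a smooth projective surface, and let $N$ be the negative part of its Zariski decomposition, that is, the least effective divisor with $M-N$ nef. If $F\geq0$ and $\vol(M-F)=\vol(M)$, then $F\leq N$ \cite[Theorem A]{FKL16}.
\end{itemize}

Take a log resolution $\mu\colon Y\to X$ such that $B_Y^{=1}$ contains a curve over $x$. Let $y$ be a point over $x$ on the strict transform $B_0'$ of $B_0$. By (a), $y$ lies on a component $E$ of $B_Y^{=1}$ with $\mu(E)=x$. Choose local coordinates $s,t$ at $y$ with $E=(s=0)$ and $B_0'=(t=0)$. For coprime positive integers $p,q$, let $E_{p,q}$ be the exceptional divisor of the weighted blow-up giving $s,t$ the weights $p,q$. Its log discrepancy for $(X,B)$ is $0$.

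Choose $L\sim_\bR K_X+B$ whose support misses $x$. For a finite set $S$ of divisors $E_{p,q}$, take a resolution $f\colon W\to X$ on which they appear, and put
\[
M_S=f^*L-\sum_{F\in S}F,\qquad V(S)=\vol(M_S).
\]
The sections of $\lfloor mM_S\rfloor$ are the functions $\psi\in H^0(X,\lfloor mL\rfloor)$ with $\ord_F\psi\geq m$ for all $F\in S$. Hence $V(S)$ can be computed on any normal model over $X$ on which $S$ appears.

\medskip
\noindent\emph{Step 1. If $V(S)>0$, then $V(S)\in\Vol(2,\cC_B)$.}
Since $X$ is $\bQ$-factorial, $(X,B)$ is log canonical and $x\in B_0$, the surface $X$ is klt near $x$. Applying (b) near $x$ and leaving $X\setminus\{x\}$ unchanged, we get $h\colon Z\to X$ extracting exactly $S$. Then
\[
K_Z+h_*^{-1}B=h^*(K_X+B)-\sum_{F\in S}F,
\]
so $(Z,h_*^{-1}B)$ is log canonical and has volume $V(S)$.

\medskip
\noindent\emph{Step 2. We have $V(S\cup\{E_{p,q}\})\geq V(S)-\frac1{pq}$.}
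The functions $\psi$ above are regular at $y$. The condition $\ord_{E_{p,q}}\psi\geq m$ says that the Taylor coefficient of $s^it^j$ vanishes whenever $pi+qj<m$. These are $\frac{m^2}{2pq}+O(m)$ linear conditions.

\medskip
Now push forward to $X$ a general very ample curve on $Y$; this curve meets $E$ and misses $y$. After rescaling, we get a $\bQ$-divisor $\Gamma\geq0$ with $\mu^*\Gamma=E$ near $y$, so that $\ord_{E_{p,q}}\Gamma=p$. Fix an integer $l\geq1$ such that $L-\frac1r\Gamma$ is ample for all $r\geq l$.

\medskip
\noindent\emph{Step 3. Let $r\geq l$, and suppose that $p\geq r$ for all $E_{p,q}\in S$. Then $V(S)>0$, and $V(S\cup\{E_{p',q'}\})<V(S)$ whenever $p'<r$.}
Work on a resolution on which $E_{p',q'}$ also appears, and write
\[
M_S=f^*\bigl(L-\tfrac1r\Gamma\bigr)+G,\qquad G=\tfrac1rf^*\Gamma-\sum_{F\in S}F\geq0.
\]
The first summand is nef and big. So $M_S$ is big, and its negative part is at most $G$. The coefficient of $E_{p',q'}$ in $G$ is $p'/r<1$, and (c) gives the strict inequality.

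\medskip
Finally, we claim that $V(S)\in\Vol(2,\cC_B)^{(k)}$ if $p\geq l+k$ for all $E_{p,q}\in S$. For $k=0$ this follows from Steps 1 and 3. For $k\geq1$, let $q$ tend to infinity through integers coprime to $l+k-1$. The numbers $V(S\cup\{E_{l+k-1,q}\})$ lie in $\Vol(2,\cC_B)^{(k-1)}$ by induction. They are less than $V(S)$ by Step~3 and converge to it by Step~2, which proves the claim. The empty set satisfies the hypothesis for every $k$, and $V(\emptyset)=(K_X+B)^2$. \qed

\section{Further discussions}

As observed in \cite[Corollary 4.1]{Shao}, such results carry over to Iitaka volumes. Multiplying by an abelian variety does not change plurigenera. Hence, for $2\leq\kappa\leq d$, Theorem~\ref{main} shows that $2/(\kappa+1)!$ is an infinite accumulation point of the Iitaka volumes of projective klt varieties of dimension $d$ and Iitaka dimension $\kappa$.

We chose the simplex $P$ to keep the proof short, and made no attempt to minimize its volume. For surfaces it gives $\frac13$, while \cite{LS26} gives the smaller point $\frac1{42}$. The problem of finding the least such point for surfaces is \cite[Question 4.3]{Shao}. By Theorem~\ref{main}, its analogue in dimension $d$ tends to zero as $d$ grows, which suggests the following.

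\begin{question}
How fast does the least infinite accumulation point of $\Vol(d,\{0\})$ tend to zero as $d\to\infty$?
\end{question}

\end{document}
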